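# Anomaly cancellation and the decay $Z_H\to\gamma A_H$ in the little Higgs model with T-parity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the one-loop amplitude for $Z_H\to\gamma A_H$ in closed form, for arbitrary fermion masses and CP-conserving chiral couplings, including couplings between different fermions. It has a single form factor. The fermion spectrum of the little Higgs model with T-parity (LHTM) is anomalous in this very vertex, so the LHTM alone does not fix the rate, and the earlier calculation is incomplete. The missing information is one real constant. We construct anomaly-free extensions in which this constant is any integer multiple $n$ of the anomaly. We also show that it vanishes, at leading order in $v/f$, when the anomaly is removed by completing the $SU(5)$ multiplets and pairing the new states with singlets. At $f=1$ TeV the branching ratio is $(5\text{–}9)\times10^{-4}$ for $n=\pm1$. For $n=0$ it falls as $\kappa^{-4}$ and is about $10^{-5}$ ($2\times10^{-7}$) for a T-odd Yukawa coupling $\kappa=0.7$ ($1.7$).

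PACS numbers: 14.70.Pw, 13.38.Dg

## 1. Introduction

In the littlest Higgs model [2] the Higgs doublet is a pseudo-Goldstone boson of an $SU(5)/SO(5)$ sigma model with scale $f$. T-parity [3] protects electroweak observables and makes the heavy photon $A_H$ stable. It also leaves the heavy neutral boson $Z_H$ with few decay channels, so loop-induced modes can matter. Cortés-Maldonado and Tavares-Velasco [1] computed the fermion triangle for $Z_H\to\gamma A_H$, and their event estimates correspond to a branching ratio near $10^{-3}$ at $f=500$ GeV. They remarked that the decay depends on the mechanism of anomaly cancellation, but did not determine this dependence. We know of no later calculation of the process.

Related vertices have been studied extensively. Heavy chiral fermions do not decouple [4], and they leave generalized Chern–Simons terms at low energy [5,6]. The coefficients of these terms depend on the origin of the heavy masses [7], and have been matched in the presence of mixing in Ref. [8]. At finite mass, Dedes and Suxho [9] gave the three-boson vertex, and Michaels and Yu [10] gave the $Z\to Z'\gamma$ width in anomaly-free models. Both take flavor-diagonal couplings, whereas in the LHTM each heavy boson connects two fermions of different mass. Within the LHTM, anomalies have mostly been discussed as a source of T-parity violation [11], and an anomaly-free completion was built in Ref. [12]. The effect studied here conserves T-parity.

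We extend the finite-mass results to off-diagonal couplings, identify the LHTM anomaly that enters the decay, and compute the rate in theories where it cancels. Section 2 describes the model. Section 3 gives the amplitude and its dependence on the completion. Section 4 discusses the branching ratio, and Sec. 5 concludes. The loop calculation and the tree-level widths are in the appendices.

## 2. The framework of the model

### 2.1 The scalar and gauge sectors

The field $\Sigma$ breaks the gauged $[SU(2)\times U(1)]^2$ to the electroweak group, and T-parity exchanges the two factors. Up to relative corrections of order $v^2/f^2$,

$$M\equiv m_{Z_H}=gf,\qquad m\equiv m_{A_H}=\frac{g'f}{\sqrt5},\qquad y\equiv\frac{m^2}{M^2}=\frac{t_W^2}{5}.\tag{1}$$

The T-odd fields $W_H^3$ and $B_H$ couple through $w=g(T^3_1-T^3_2)$ and $b=g'\beta$, where $\beta=Y_1-Y_2$. The mass eigenstates $Z_H$ and $A_H$ couple through

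$$z=c_Hw+s_Hb,\qquad a=c_Hb-s_Hw,\tag{2}$$

with mixing $s_H=O(v^2/f^2)$. We work in the unitary gauge.

### 2.2 Fermion sector

For Dirac mass eigenstates $\psi_i$ of charge $Q$ we write

$$\mathcal L=\bar\psi\gamma^\mu\big[eQA_\mu+Z_{H\mu}(z_LP_L+z_RP_R)+A_{H\mu}(a_LP_L+a_RP_R)\big]\psi ,\tag{3}$$

where $z_{L,R}$ and $a_{L,R}$ are Hermitian matrices that commute with $Q$.

Each standard left-handed doublet is the T-even combination of a $(\mathbf2,\mathbf1)$ with $\beta=-1/10$ and a $(\mathbf1,\mathbf2)$ with $\beta=1/10$. The T-odd combination has mass $m_-\simeq\sqrt2\kappa f$. Its right-handed partner has $w=b=0$. The top sector also contains vector-like singlets with $\beta=\pm2/5$, which give the states $T_\pm$. Define

$$z_{u,d}=\pm\frac{gc_H}{2}-\frac{g's_H}{10},\qquad a_{u,d}=\mp\frac{gs_H}{2}-\frac{g'c_H}{10}.\tag{4}$$

The couplings of the charged fermions [13], as tabulated in Ref. [1], are then those of Table 1.

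**Table 1.** Couplings in Eq. (3). Here $s_{L,R}$ and $c_{L,R}$ describe $t$–$T_+$ mixing, and $g_0=2g'/5$.

| Pair | $z_L$ | $z_R$ | $a_L$ | $a_R$ |
|---|---|---|---|---|
| $u\,u_-$, $c\,c_-$ | $z_u$ | 0 | $a_u$ | 0 |
| $d\,d_-$, $e\,e_-$ (each family) | $z_d$ | 0 | $a_d$ | 0 |
| $t\,t_-$ | $z_uc_L$ | 0 | $a_uc_L$ | 0 |
| $T_+t_-$ | $z_us_L$ | 0 | $a_us_L$ | 0 |
| $t\,T_-$ | $-g_0s_Hs_L$ | $-g_0s_Hs_R$ | $-g_0c_Hs_L$ | $-g_0c_Hs_R$ |
| $T_+T_-$ | $g_0s_Hc_L$ | $g_0s_Hc_R$ | $g_0c_Hc_L$ | $g_0c_Hc_R$ |

## 3. One-loop decay $Z_H\to\gamma A_H$

### 3.1 Amplitude and width

Bosonic loops do not contribute. The bosonic Lagrangian and its vacuum are invariant under $\Sigma\to\Omega\Sigma^*\Omega$, with $\Omega=\mathrm{diag}(1,1,-1,1,1)$, combined with $V_\mu\to-V_\mu^T$ for the gauge-field matrices. All three external bosons are odd under this charge conjugation.

For the fermions we assume that the products $(a_{L,R})_{ji}(z_{L,R})_{ij}$ are real. This holds for Table 1, and also with flavor mixing, because the same mixing element enters both vertices. Define

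$$c_{ij}=(a_L)_{ji}(z_L)_{ij}-(a_R)_{ji}(z_R)_{ij},\qquad d_{ij}=(a_L)_{ji}(z_R)_{ij}-(a_R)_{ji}(z_L)_{ij}.\tag{5}$$

The $Z_HA_H\gamma$ anomaly coefficient is $\mathcal A=\sum_{i,j}N_cQ\,c_{ij}$. All such sums run over ordered pairs.

Let $(p,\zeta)$, $(q,\xi)$ and $(k,\varepsilon)$ be the momenta and polarizations of $Z_H$, $A_H$ and the photon. Appendix A shows that, for any spectrum with $\mathcal A=0$,

$$\mathcal M=-\frac{ie}{8\pi^2}\,\mathcal F\,\epsilon^{\mu\nu\rho\sigma}\xi_\mu\varepsilon_\nu\zeta_\rho k_\sigma,\qquad 
\mathcal F=\sum_{i,j}N_cQ\,\big(c_{ij}I_{ij}+d_{ij}J_{ij}\big).\tag{6}$$

With $\bar u=1-u$ and $\bar t=1-t$, the loop functions are

$$I_{ij}=\int_0^1\!du\int_0^1\!dt\;\frac{u\bar u\,(tM^2-\bar t m^2)}{\Delta},\qquad 
J_{ij}=\int_0^1\!du\int_0^1\!dt\;\frac{m_im_j}{\Delta},\tag{7}$$

$$\Delta=um_i^2+\bar um_j^2-u\bar u\,s-i0,\qquad s=tM^2+\bar tm^2 .\tag{8}$$

The two form factors without a Levi-Civita tensor that are kept in Ref. [1], called $A_3$ and $A_4$ there, violate CP. They cancel between the two directions of fermion flow.

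Put $\delta=M^2-m^2$. For each photon helicity, the contraction in Eq. (6) has modulus $\delta/2M$ when only $Z_H$ is longitudinal and $\delta/2m$ when only $A_H$ is longitudinal. It vanishes otherwise. Hence

$$\Gamma(Z_H\to\gamma A_H)=\frac{\alpha M}{1536\,\pi^4}\,\frac{(1-y)^3(1+y)}{y}\,|\mathcal F|^2 .\tag{9}$$

The fraction of longitudinal $A_H$ is $1/(1+y)$, whatever fermions run in the loop.

Since $um_i^2+\bar um_j^2\ge u\bar u(m_i+m_j)^2$, a pair with $m_i+m_j>M$ satisfies

$$|I_{ij}|\le\rho,\qquad h_{ij}\le J_{ij}\le(1+\rho)h_{ij},\tag{10}$$

where

$$\rho=\frac{M^2}{(m_i+m_j)^2-M^2},\qquad h_{ij}=\frac{m_im_j}{m_i^2-m_j^2}\ln\frac{m_i^2}{m_j^2},$$

and $h_{ij}=1$ for equal masses. Heavy fermions therefore leave behind only the real constant

$$C=\sum_{\rm heavy}N_cQ\,d_{ij}h_{ij}.\tag{11}$$

This is a Chern–Simons coefficient of the kind studied in Refs. [5,6,8], multiplying $\epsilon^{\mu\nu\rho\sigma}Z_{H\mu}A_{H\nu}\partial_\rho A_\sigma$. It is built from $d_{ij}$, whereas anomaly cancellation constrains only $c_{ij}$.

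### 3.2 The LHTM contribution and its anomaly

Every pair in Table 1 has $d_{ij}=0$. The LHTM fermions thus contribute

$$\begin{aligned}\mathcal F_{\rm LHTM}={}&4z_ua_u\big(I_{uu_-}+I_{cc_-}+c_L^2I_{tt_-}+s_L^2I_{T_+t_-}\big)-2z_da_d\sum_{\rm families}\big(I_{dd_-}+I_{ee_-}\big)\\&+4g_0^2s_Hc_H(s_R^2-s_L^2)\big(I_{T_+T_-}-I_{tT_-}\big).\end{aligned}\tag{12}$$

Replacing every $I_{ij}$ by 1 gives their anomaly,

$$\mathcal A_{\rm LHTM}=12(z_ua_u-z_da_d)=-\tfrac65\,gg'\,(c_H^2-s_H^2)\neq0 .\tag{13}$$

Quarks and leptons add rather than cancel, because their doublets carry the same $\beta$.

The triangle summed over Table 1 is therefore regulator dependent. Electromagnetic gauge invariance still allows an arbitrary constant to be added to $\mathcal F$. This constant multiplies the same tensor as the loop, so no polarization observable separates the two. Any rate computed from Table 1 alone, including that of Ref. [1], implicitly chooses it. In a theory completed by heavy fermions the result is instead unambiguous:

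$$\mathcal F=\mathcal F_{\rm LHTM}+C .\tag{14}$$

Equation (13) is the only triangle anomaly of the model. Traces with an odd number of T-odd generators vanish by T-parity. Those with none vanish as in the standard model. Of those with two, group theory leaves the mixed trace (13), $\mathrm{tr}(w^2Y)$ and $\mathrm{tr}(b^2Y)$. The last two are proportional to $3\cdot\frac16-\frac12=0$.

### 3.3 Anomaly-free extensions

We now show that the ambiguity is physical. The construction adapts the use of two differently chiral sets of fermions in Ref. [6].

Let $U\in SU(2)$ be the bifundamental Goldstone field eaten by $W_H$. Let $X$ be the Goldstone phase eaten by $B_H$, normalized to $\beta=1/5$. Both equal 1 in the unitary gauge. Fix an integer $n$. For each family, add the colorless fields of Table 2 and their T-images, which follow from $(\mathbf2,\mathbf1)_\beta\leftrightarrow(\mathbf1,\mathbf2)_{-\beta}$.

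**Table 2.** Spectator doublets, all with hypercharge $-1/2$.

| | $\chi_L$ | $\chi_R$ | $\eta_L$ | $\eta_R$ |
|---|---|---|---|---|
| $SU(2)_1\times SU(2)_2$ | $(\mathbf2,\mathbf1)$ | $(\mathbf2,\mathbf1)$ | $(\mathbf2,\mathbf1)$ | $(\mathbf1,\mathbf2)$ |
| $10\beta$ | $1+n$ | $-(1+n)$ | $1-n$ | $1-n$ |

They acquire a mass $m_S$ from the gauge-invariant terms

$$\mathcal L_S=-m_S\big(\bar\chi_LX^{1+n}\chi_R+\bar\eta_LU\eta_R\big)+\text{T-image}+{\rm H.c.}\tag{15}$$

The spectators are T-symmetric and vector-like under the standard model. They have $w_L^2=w_R^2$ and $b_L^2=b_R^2$, so they can affect only the anomaly (13). They add an even number of doublets to each $SU(2)$.

Using $\sum QT^3=1/2$ over a doublet, we find at $s_H=0$

$$\chi:\quad\sum Qc=\sum Qd=\frac{1+n}{10}gg',\qquad\qquad \eta:\quad\sum Qc=-\sum Qd=\frac{1-n}{10}gg'.\tag{16}$$

The T-images contribute equally, so there are six copies of each. The rotation (2) leaves $d$ unchanged and multiplies the spectator $c$ by $c_H^2-s_H^2$. The spectators therefore cancel Eq. (13) for every $n$, and the full form factor is

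$$\mathcal F=\mathcal F_{\rm LHTM}+\tfrac65gg'\big[(c_H^2-s_H^2)I_{SS}+nJ_{SS}\big].\tag{17}$$

For $m_S\gg M$ this gives

$$C=\tfrac65\,gg'\,n .\tag{18}$$

All these theories have the same light spectrum and the same tree-level couplings among the light fields. For $n=1$ only $\chi$ is needed, and its mass breaks only the T-odd $U(1)$. For $n=-1$ only $\eta$ is needed, and its mass breaks only the T-odd $SU(2)$ generators.

### 3.4 Completions based on $SU(5)$

Two selection rules fix $C$ in an important class of completions. Both hold at $v=0$.

First, the anomaly (13) arises because the LHTM doublets fill incomplete multiplets. On a full $\mathbf5$,

$$w\propto\mathrm{diag}(1,-1,0,1,-1),\quad b\propto\mathrm{diag}(1,1,-4,1,1),\quad T^3\propto\mathrm{diag}(1,-1,0,-1,1),$$

so $\mathrm{tr}(Qwb)=0$. Suppose the missing components are restored, and every mass term pairs a multiplet component with an $SU(5)$ singlet. We may take each singlet to be the right-handed half of its Dirac fermion. Then $z_R=a_R=0$ and all $d_{ij}$ vanish, so $C=0$ for any masses. The fermion masses of the completion in Ref. [12], given in its Eqs. (3.3) and (4.1), have this form.

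Second, a heavy sector that respects $SU(5)$, and leaves $SO(5)$ unbroken, cannot change $C$ at lowest order in the gauge couplings, even if it is strongly coupled. To see this, write its one-derivative vertex as

$$\epsilon^{\mu\nu\rho\sigma}\big(t_{abc}\,X^a_\mu X^b_\nu\,\partial_\rho V^c_\sigma+s_{abc}\,X^a_\mu\,\partial_\rho X^b_\nu\,V^c_\sigma\big).\tag{19}$$

The T-odd fields $X^a_\mu$ lie in the $\mathbf{14}$ of $SO(5)$, and $V^c_\mu$ lies in the $\mathbf{10}$ or is a singlet. After integration by parts, $t$ is antisymmetric and $s$ is symmetric in $a,b$. The $s$ term violates electromagnetic gauge invariance and must cancel in the full theory. Only $t$ contributes to $C$.

Now $\Lambda^2\mathbf{14}=\mathbf{10}\oplus\mathbf{81}$, so the only invariant tensor is $t_{abc}\propto\mathrm{tr}([\lambda^a,\lambda^b]\lambda^c)$, where the $\lambda$ are the corresponding generators. It vanishes here because $[w,b]=0$.

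A nonzero $C$ at this order thus requires explicit $SU(5)$ breaking among the heavy states, of a kind that pairing with singlets does not supply.

## 4. Numerical results and discussion

### 4.1 Current constraints and the leading-order rate

LHC data at 13 TeV exclude $f<950$ GeV at 95% C.L. [14], with stronger limits in parts of the $\kappa$ range. The measured Higgs mass also rules out the scenario of Ref. [1] in which $Z_H\to A_HH$ is closed. We therefore keep each width at its leading order in $v/f$. We take a universal $\kappa$, $m_S\gg M$, and $m_-\ge M$, so that $Z_H$ cannot decay into T-odd fermions.

Equations (12) and (17) reduce to

$$\mathcal F=\tfrac65gg'\,[\,n-I(x)\,],\qquad x=\frac{M^2}{m_-^2}=\frac{g^2}{2\kappa^2}.\tag{20}$$

Here $I(x)$ is $I_{ij}$ with masses $0$ and $m_-$:

$$I(x)=-\frac{1+y}{1-y}+\frac{(1+y)\,[\mathrm{Li}_2(x)-\mathrm{Li}_2(xy)]}{x(1-y)^2}-\frac{2y\,[\phi(x)-\phi(xy)]}{(1-y)^2},\tag{21}$$

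with $\phi(x)=1+(1-x)\ln(1-x)/x$. Its Taylor series is

$$I(x)=\frac{1-y}{4}\,x+\frac{1-y^2}{9}\,x^2+\dots,\tag{22}$$

and all its coefficients are positive (Appendix A).

We use $\alpha=1/128$, $t_W^2=0.3$ and $v=246$ GeV, so that $y=0.06$ and $g^2=0.425$. Then $0<I(x)\le I(1)=0.641$.

Dividing Eq. (9) by the width of Appendix B gives

$$\frac{\Gamma(Z_H\to\gamma A_H)}{\Gamma(Z_H\to A_HH)}=\frac{18\,\alpha g^2}{25\pi^3}\,\frac{f^2}{v^2}\,\frac{(1-y)^2(1+y)}{1+10y+y^2}\,[\,n-I(x)\,]^2 .\tag{23}$$

Including the three-body decays into $A_H$ and two bosons, and writing $\hat f=f/{\rm TeV}$,

$$BR(Z_H\to\gamma A_H)\simeq\frac{7.4\times10^{-4}\,\hat f^{\,2}}{1+0.024\,\hat f^{\,2}}\;[\,n-I(x)\,]^2 .\tag{24}$$

Other channels can only lower this value. Table 3 evaluates it for the two values of $\kappa$ used in Ref. [1].

**Table 3.** Branching ratio from Eq. (24).

| $\kappa$ | $I(x)$ | $f$ (TeV) | $n=0$ | $n=1$ | $n=-1$ |
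|---|---|---|---|---|---|
| 1.7 | 0.0179 | 1 | $2.3\times10^{-7}$ | $7.0\times10^{-4}$ | $7.5\times10^{-4}$ |
| 1.7 | 0.0179 | 2 | $8.7\times10^{-7}$ | $2.6\times10^{-3}$ | $2.8\times10^{-3}$ |
| 0.7 | 0.130 | 1 | $1.2\times10^{-5}$ | $5.5\times10^{-4}$ | $9.3\times10^{-4}$ |
| 0.7 | 0.130 | 2 | $4.6\times10^{-5}$ | $2.1\times10^{-3}$ | $3.5\times10^{-3}$ |

### 4.2 Scenario with heavy T-odd fermions

For large $\kappa$ we have $I\simeq(1-y)g^2/8\kappa^2$, and the LHTM fermions decouple. If $n=0$, the rate falls as $\kappa^{-4}$. If $n\neq0$, it becomes independent of $\kappa$ and measures $n^2$. At $\kappa=1.7$ the choice of completion changes the rate by a factor of about 3000.

The $n=0$ amplitude is small in this regime. Corrections of order $v^2/f^2$ or $M^2/m_S^2$ from the completion can then compete with it. For a specified spectrum, such as the enlarged one of Ref. [15], their one-loop fermionic part follows from Eq. (6).

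### 4.3 Scenario with relatively light T-odd fermions

As $\kappa$ decreases, the LHTM loop grows. It interferes destructively with the constant for $n>0$ and constructively for $n<0$. Over the whole range $m_-\ge M$, the factor $[n-I]^2$ is at most $0.42$ for $n=0$. It lies between $0.12$ and $1$ for $n=1$, and between $1$ and $2.7$ for $n=-1$.

For comparison, at $f=500$ GeV and $\kappa=0.7$, Eq. (24) gives $3\times10^{-6}$ for $n=0$. This is more than two orders of magnitude below the branching ratio implied by the event estimates of Ref. [1].

### 4.4 Experimental prospects at the LHC

Reference [1] finds of order $10^2$ $W_HZ_H$ pairs at $f=2$ TeV, for $\sqrt s=14$ TeV and 300 fb$^{-1}$. Scaled to 3 ab$^{-1}$, Table 3 gives a few radiative decays for $|n|=1$ and fewer than $0.1$ for $n=0$, before any cuts. Discovery at this value of $f$ is unlikely. We have not studied backgrounds or efficiencies.

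Two properties of a signal would be independent of the completion. One is the longitudinal fraction $1/(1+y)\simeq0.94$. The other follows because, at $v=0$, $SU(2)_L$ forbids a $W_H^3B_HB$ vertex. The photon and the $Z$ then enter only through $W^3$, so for $v/f\to0$

$$\frac{\Gamma(Z_H\to ZA_H)}{\Gamma(Z_H\to\gamma A_H)}=\frac{c_W^2}{s_W^2}\simeq3.3 .\tag{25}$$

## 5. Final remarks

Equations (6)–(9) give the one-loop rate for $Z_H\to\gamma A_H$ in any anomaly-free theory with the couplings (3) and real coupling products. The LHTM by itself is not such a theory, and its prediction needs the constant $C$. Simple spectator sectors realize $C=\frac65gg'n$ for every integer $n$. Completing the $SU(5)$ multiplets and pairing them with singlets gives $C=0$, and further $SU(5)$-symmetric dynamics does not change this at leading order. In that case the decay is much rarer than previously estimated. A branching ratio near $10^{-3}$ at $f\simeq1$ TeV, with heavy T-odd fermions, would instead indicate that the states which cancel the anomaly break $SU(5)$ explicitly.

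## Appendix A. Form factor for the $Z_H\to\gamma A_H$ decay

### A.1 Diagrams and regularization

We write $\hat r=\gamma^\mu r_\mu$ and

$$[v_1,v_2,v_3,v_4]=\mathrm{Tr}(\hat v_1\hat v_2\hat v_3\hat v_4\gamma_5)=-4i\epsilon^{\mu\nu\rho\sigma}v_{1\mu}v_{2\nu}v_{3\rho}v_{4\sigma},\qquad E_r=[\xi,\varepsilon,\zeta,r].$$

With the photon attached to fermion $i$, one direction of fermion flow gives

$$i\mathcal M_{ij}=eQN_c\int\!\frac{d^4r}{(2\pi)^4}\frac{\mathrm{Tr}\big[\hat\xi\,a_{ji}(\hat r+\hat q+m_i)\hat\varepsilon(\hat r+\hat p+m_i)\hat\zeta\,z_{ij}(\hat r+m_j)\big]}{[(r+q)^2-m_i^2]\,[(r+p)^2-m_i^2]\,[r^2-m_j^2]},\tag{A1}$$

where $z=z_LP_L+z_RP_R$ and likewise for $a$. By charge conjugation, the opposite flow gives minus this expression with $L\leftrightarrow R$ and conjugated couplings. For real coupling products, the terms without $\gamma_5$ cancel and those with $\gamma_5$ double. The summed numerator is

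$$c_{ij}\,\mathrm{Tr}\big[\hat\xi\,G\,\hat\zeta\,\hat r\gamma_5\big]-d_{ij}\,m_im_jE_k,\qquad G=(\hat r+\hat q)\hat\varepsilon(\hat r+\hat p)+m_i^2\hat\varepsilon .\tag{A2}$$

The $d_{ij}$ term converges and is gauge invariant. From each $c_{ij}$ integrand we subtract its value at $m_i=m_j=\Lambda$, and then let $\Lambda\to\infty$. The difference converges absolutely, so four-dimensional algebra and momentum shifts are legitimate. The subtractions add up to a multiple of $\mathcal A$, so they change nothing when $\mathcal A=0$. When $\mathcal A\ne0$, another regulator can add a combination of $E_k$ and $E_q$, of which only $E_k$ is gauge invariant.

The subtracted integral is symmetric under exchange of the two massive bosons, and it obeys the photon Ward identity. Indeed, $\varepsilon\to k$ turns it into a difference of two-point functions, and a parity-odd tensor of rank two cannot be built from one momentum. We may therefore choose $\varepsilon\cdot q=\varepsilon\cdot k=0$.

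### A.2 Loop integration

Give the three propagators in (A1) the Feynman weights $u\bar t$, $ut$ and $\bar u$. Define

$$P=q+tk,\qquad\ell=r+uP,\qquad K=r+P=\ell+\bar uP .$$

Then $P^2=s$, $P\cdot k=\delta/2$, and the combined denominator is $(\ell^2-\Delta)^3$. In units of $\frac{i}{16\pi^2}\int u\,du\,dt$, the subtracted integration acts on the numerator as

$$1\to-\frac1\Delta,\qquad\ell^\mu\ell^\nu\to\frac L2g^{\mu\nu},\qquad m_i^2\to1-\frac{m_i^2}{\Delta},\qquad L=\ln\frac{\Lambda^2}{\Delta}.\tag{A3}$$

The last replacement applies to the $m_i^2$ in $G$.

Since $r+q=K-tk$ and $r+p=K+\bar tk$, the matrix $G$ equals $\hat V$ plus the antisymmetrized product of $\hat K\hat\varepsilon\hat k$, where

$$V=2(K\!\cdot\!\varepsilon)K-(K^2-m_i^2)\varepsilon+(1-2t)\big[(K\!\cdot\!\varepsilon)k-(K\!\cdot\! k)\varepsilon\big].\tag{A4}$$

The trace in (A2) becomes

$$[\xi,V,\zeta,r]-(\zeta\!\cdot\! r)[K,\varepsilon,k,\xi]-(\xi\!\cdot\! r)[K,\varepsilon,k,\zeta]+(\xi\!\cdot\!\zeta)[K,\varepsilon,k,r].\tag{A5}$$

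Under (A3), the three terms of $V$ give, in order,

$$-LE_P,\qquad\Big[(3u-1)L-u+\frac{u(m_i^2-\bar u^2s)}{\Delta}\Big]E_P,\qquad-(1-2t)\Big[LE_k+\frac{u\bar u\delta}{2\Delta}E_P\Big].\tag{A6}$$

The last term of (A5) is odd in $\ell$ and drops out. In its two middle terms the logarithms cancel. Using $\zeta\cdot P=-\bar t\,\zeta\cdot k$ and $\xi\cdot P=t\,\xi\cdot k$, they leave $u\bar uW/\Delta$, with

$$W=\bar t\,(\zeta\!\cdot\! k)[q,\varepsilon,k,\xi]-t\,(\xi\!\cdot\! k)[q,\varepsilon,k,\zeta].\tag{A7}$$

Next use the identity $\Delta+\bar u\,\partial_u\Delta=m_i^2-\bar u^2s$. It shows that the first two entries of (A6), added and multiplied by the measure $u$, equal $-\partial_u(u^2\bar uL)E_P$. This integrates to zero. In the third entry, integration by parts gives

$$\int_0^1dt\,(1-2t)L=-\int_0^1dt\;\frac{t\bar t\,u\bar u\,\delta}{\Delta}.$$

The trace thus reduces to $u\bar u\,\mathcal N/\Delta$, where

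$$\mathcal N=\frac\delta2\big[tE_k-(1-2t)E_q\big]+W .\tag{A8}$$

### A.3 Reduction to one structure

Both $\mathcal N$ and $E_k$ vanish if $\zeta$ and $\xi$ are both transverse or both longitudinal. Two cases remain.

- If $\xi$ is transverse and $\zeta=(p-2M^2k/\delta)/M$, then $E_q=(2M^2/\delta-1)E_k$ and $W=\frac12\bar t\delta E_k$.
- If $\zeta$ is transverse and $\xi=(q-2m^2k/\delta)/m$, then $E_q=(2m^2/\delta)E_k$ and $W=\frac12t\delta E_k$.

In both cases Eq. (A8) gives $\mathcal N=(tM^2-\bar tm^2)E_k$. Therefore

$$\mathcal M=\frac{eE_k}{16\pi^2}\sum_{i,j}N_cQ\int\!du\,dt\;\frac u\Delta\Big[c_{ij}\,u\bar u(tM^2-\bar tm^2)+d_{ij}\,m_im_j\Big].\tag{A9}$$

The coefficients $c_{ij}$ and $d_{ij}$ are symmetric, and $i\leftrightarrow j$ acts on $\Delta$ as $u\leftrightarrow\bar u$. The overall factor $u$ may then be replaced by $1/2$, which yields Eq. (6).

### A.4 Closed forms and checks

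Introduce the Passarino–Veltman functions

$$C_{ij}=C_0(m^2,0,M^2;m_j^2,m_i^2,m_i^2)=-\int du\,dt\,\frac u\Delta,$$

$$\Delta B=B_0(M^2;m_i^2,m_j^2)-B_0(m^2;m_i^2,m_j^2)=\delta\int du\,dt\,\frac{u\bar u}\Delta .$$

Using $tM^2-\bar tm^2=[(M^2+m^2)s-2M^2m^2]/\delta$, we obtain

$$I_{ij}=-\frac{1+y}{1-y}\big(1+m_i^2C_{ij}+m_j^2C_{ji}\big)-\frac{2y\,\Delta B}{(1-y)^2},\qquad J_{ij}=-m_im_j(C_{ij}+C_{ji}).\tag{A10}$$

For masses $0$ and $m_-$, put $\sigma=t+\bar ty$. Then

$$I(x)=\int_0^1\!du\int_0^1\!dt\,\frac{ux\,(t-\bar ty)}{1-ux\sigma}=\sum_{l\ge1}\frac{x^l}{l+1}\int_0^1dt\,(t-\bar ty)\,\sigma^{l-1}.\tag{A11}$$

Integrating over $u$ and then $\sigma$ gives Eq. (21). In the series, $t-\bar ty$ is increasing with positive mean, and $\sigma^{l-1}$ is positive and nondecreasing. Every coefficient is therefore positive.

There are three checks. The first two concern a single fermion with $a_L=a_R$, which enters through

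$$I_{ii}-J_{ii}=-\frac{1+y}{1-y}-\frac{2y}{1-y}\Big[2m_i^2C_{ii}+\frac{\Delta B}{1-y}\Big].\tag{A12}$$

1. As $y\to0$ this tends to $-1$ for any fermion mass. An anomaly-free sum then vanishes, as gauge invariance requires when $A_H$ becomes massless.
2. The bracket is the loop function of Eq. (32) of Ref. [10], and Eq. (9) reproduces the normalization of Eq. (34) there.
3. For equal masses, the chirality-preserving terms of the coefficients printed in Ref. [1] satisfy $A_1+A_2\propto I_{ii}+(1+y)/(1-y)$. This differs from our function by a term independent of the fermion mass, which would cancel if $\mathcal A$ were zero. The width printed there contains $A_1-A_2$, which suggests a relative sign misprint.

## Appendix B. Tree-level widths

The relevant interaction is $\frac12gg'\,Z_H\!\cdot\!A_H\,\mathcal H^\dagger\sigma^3\mathcal H$, where $\mathcal H$ is the Higgs doublet. For a scalar of squared mass $rM^2$, it gives

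$$\Gamma_H(r)=\frac{(gg'v)^2}{768\pi My}\,\lambda^{1/2}(\lambda+12y),\qquad\lambda=(1+y-r)^2-4y .\tag{B1}$$

At leading order, $\Gamma(Z_H\to A_HH)=\Gamma_H(0)$.

For $v/f\to0$, the equivalence theorem relates the $A_HHH$, $A_HZZ$ and $A_HWW$ modes to this same contact vertex. Their widths are in the ratio $1:1:2$. Factorizing the phase space, their sum is

$$\Gamma_3=\frac{M^2}{8\pi^2v^2}\int_0^{(1-\sqrt y)^2}\!dr\,\Gamma_H(r)=\Gamma_H(0)\,\frac{g^2f^2}{32\pi^2v^2}\,\frac{(1+y)(1-y)^3+18y(1-y^2+2y\ln y)}{(1-y)(1+10y+y^2)} .\tag{B2}$$

With the inputs of Sec. 4.1, $\Gamma_3/\Gamma_H(0)=0.024\,\hat f^{\,2}$.
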